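# A short proof of the Bergweiler–Eremenko theorem on the derivative of an entire function, with the sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Eremenko proved that a transcendental entire function $f$ takes every large value $w$ at a point where $|f'|\ge |w|^{1-\varepsilon}$. They deduced Weitsman's conjecture that the derivative of a non-linear entire function is unbounded on the preimage of every unbounded set. We give a short proof that uses only first-course complex analysis. The same proof yields the asymptotically sharp bound $|f'|\ge(1-o(1))M(r,f')$, where $M(r,f)=|w|$.

## 1. Known results and what is new

Bergweiler and Eremenko [3] proved the following two theorems. The first had been conjectured by A. Weitsman.

**Theorem A.** *Let $f$ be an entire function that is not of the form $az+b$, and let $E\subset\mathbb C$ be unbounded. Then $f'(f^{-1}(E))$ is unbounded.*

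**Theorem B.** *Let $f$ be a transcendental entire function and $\varepsilon>0$. For every $w$ of sufficiently large modulus there is $z$ with $f(z)=w$ and $|f'(z)|\ge|w|^{1-\varepsilon}$.*

The proof in [3] is the only one I know of. It combines

- Zalcman's lemma;
- Nevanlinna's theorem on totally ramified values, and a normality criterion derived from it;
- the Clunie–Hayman growth theorem and Pommerenke's bound for $f'/f$;
- the Valiron–Selberg characterization of the cosine;
- Valiron's theorem on the location of the $w$-points of a function of finite order.

It ends with a quantitative analysis of a sequence of functions near a critical point of their limit $\cos z$.

The proof below invokes none of these results and needs no such analysis. It also gives a stronger theorem. Write $M(r,f)=\max_{|z|\le r}|f(z)|$. For non-constant $f$ and $|w|>|f(0)|$, define $r(w)$ and $m(w)$ by
$$M(r(w),f)=|w|,\qquad m(w)=M(r(w),f').$$

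**Theorem 1.** *Let $f$ be a transcendental entire function and $0<c<1$. For every $w$ of sufficiently large modulus there is $z$ with*
$$f(z)=w\quad\text{and}\quad |f'(z)|>c\,m(w).$$

The range of $c$ is best possible: for $f(z)=e^z$ we have $|f'(z)|=|w|=m(w)$ whenever $f(z)=w$ and $|w|>1$. As far as I know, Theorem 1 is new.

**Theorem 1 implies Theorems A and B.** Let $f$ be transcendental. Integrating $f'$ along a radius gives $|w|\le|f(0)|+r(w)m(w)$. By Cauchy's inequalities, $M(r,f)/r^k\to\infty$ for every $k$, so $r(w)=o(|w|^\varepsilon)$ for every $\varepsilon>0$. Hence
$$r(w)m(w)\ge\frac{|w|}2\quad\text{if } |w|>2|f(0)|,\qquad\text{and}\qquad \lim_{w\to\infty}\frac{m(w)}{|w|^{1-\varepsilon}}=\infty. \tag{1}$$
So Theorem 1 gives Theorem B, and therefore Theorem A for transcendental $f$.

If $f$ is a polynomial of degree at least $2$, choose $w_n\in E$ with $w_n\to\infty$ and solve $f(z_n)=w_n$. Then $z_n\to\infty$, so $f'(z_n)\to\infty$. ∎

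## 2. Two textbook facts

Besides Liouville's theorem and the maximum principle, we use the theorems of Marty and Hurwitz [1, Chapter 5] in the following forms. All functions are entire, and their convergence is locally uniform in $\mathbb C$.

**(M)** If $|g_n(0)|\le1$ and the functions $|g_n'|/(1+|g_n|^2)$ are uniformly bounded on each compact set, then a subsequence of $(g_n)$ converges to an entire function.

**(H)** Let $g_n\to g$ with $g$ non-constant, and let $a_n\to a\in\mathbb C$ and $K_n\to K$. If $|g_n'|\le K_n$ on $g_n^{-1}(a_n)$, then $|g'|\le K$ on $g^{-1}(a)$.

Fact (M) is the Arzelà–Ascoli theorem for the spherical metric. Fact (H) holds because every zero of $g-a$ is a limit of zeros of $g_n-a_n$.

## 3. Proof of Theorem 1

We rescale $f$ at a point where a suitably weighted derivative is largest. Steps 2 and 3 show that $|f|$ is asymptotic to $|w|$ at this point. In Step 4 we let a parameter in the weight tend to $0$. The rescaled functions then tend to an exponential, which supplies the required $w$-point.

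Suppose the theorem is false. Then there are distinct $w_n\to\infty$, with $|w_n|>1+2|f(0)|$, such that
$$|f'|\le c\,m_n\quad\text{on } f^{-1}(w_n). \tag{2}$$
Here and below, $m_n=m(w_n)$ and $r_n=r(w_n)$. The sets $f^{-1}(w_n)$ may be empty.

Fix an **irrational** $\delta\in(0,1)$ and put
$$\sigma(x)=\begin{cases}x^{1-\delta},&0\le x\le1,\\ x^{1+\delta},&x\ge1.\end{cases}$$
This function is continuous and increasing, and it satisfies $\sigma(x)\ge x$ and $\sigma(xy)\le\sigma(x)\sigma(y)$.

### Step 1. Rescaling

Define
$$T_n(z)=\frac{\max\{1,|f(z)|\}}{|w_n|},\qquad F_n(z)=\frac{|f'(z)|}{\sigma(T_n(z))}.$$
Let $z_n$ maximize $\big((n+1)r_n-|z|\big)F_n(z)$ on the disc $|z|\le(n+1)r_n$, and put
$$d_n=(n+1)r_n-|z_n|,\qquad L_n=F_n(z_n),\qquad t_n=T_n(z_n).$$
For $|z|\le r_n$ we have $T_n\le1$, hence $F_n\ge|f'|$. Therefore $d_nL_n\ge n\,r_nm_n$. By (1), and since $d_n\le(n+1)r_n$, this gives
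$$d_nL_n\ge\frac{n|w_n|}2,\qquad |f'(z_n)|=L_n\sigma(t_n)\ge\frac n{n+1}\,m_n\,\sigma(t_n). \tag{3}$$

Put $v_n=t_nw_n$, so that $|v_n|=\max\{1,|f(z_n)|\}$, and set
$$g_n(\zeta)=\frac{f(z_n+\mu_n\zeta)}{v_n},\qquad\text{where}\quad \mu_n=\frac{|v_n|}{|f'(z_n)|}=\frac{t_n|w_n|}{\sigma(t_n)L_n}\le\frac{2d_n}n .$$
Then $|g_n(0)|\le1$ and $|g_n'(0)|=1$.

Let $|\zeta|<n/2$ and $z=z_n+\mu_n\zeta$. Then $(n+1)r_n-|z|\ge d_n(1-2|\zeta|/n)$, so the choice of $z_n$ gives $F_n(z)\le L_n/(1-2|\zeta|/n)$. In terms of $g_n$, this says
$$|g_n'(\zeta)|=\frac{|f'(z)|}{|f'(z_n)|}\le\frac1{1-2|\zeta|/n}\cdot\frac{\sigma\big(t_n\max\{|v_n|^{-1},|g_n(\zeta)|\}\big)}{\sigma(t_n)}. \tag{4}$$
The last fraction is at most $\sigma(\max\{1,|g_n(\zeta)|\})\le1+|g_n(\zeta)|^2$. By (M), along a subsequence,
$$g_n\to g,\qquad v_n\to v\in\mathbb C\cup\{\infty\},\qquad t_n\to t\in[0,\infty],$$
where $g$ is entire and $|g'(0)|=1$. From now on, limits in $n$ are taken along this subsequence.

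### Step 2. We have $v=\infty$

Suppose $v$ is finite. Then $|v|\ge1$ and $t_n\to0$. For fixed $\zeta$, both arguments of $\sigma$ in (4) are eventually less than $1$, so
$$|g'|\le(1+|g|)^{1-\delta}.$$
Integrating along rays gives $(1+|g(\zeta)|)^\delta\le2+|\zeta|$. Thus $g$ is a polynomial, of some degree $p\ge1$.

Since $t_n\ge1/|w_n|$, it follows from (3) and (1) that
$$|f'(z_n)|\ge\frac{m_n}{2|w_n|^{1-\delta}}\to\infty .$$
Now apply (2) to the two fixed values $w_1$ and $w_2$. For $j=1,2$ it gives
$$|g_n'|\le \frac{c\,m_j}{|f'(z_n)|}\quad\text{on } g_n^{-1}(w_j/v_n).$$
By (H), all roots of the two equations $g=w_1/v$ and $g=w_2/v$ are multiple. A root of multiplicity $k\ge2$ is a zero of $g'$ of multiplicity $k-1\ge k/2$. So $g'$ has at least $p/2+p/2=p$ zeros, although its degree is $p-1$. This is a contradiction.

Hence $v=\infty$. In particular $|v_n|=|f(z_n)|$ for large $n$, so $|g(0)|=1$.

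### Step 3. We have $t=1$

If $t<1$, then for each $\zeta$ near $0$ both arguments of $\sigma$ in (4) are eventually less than $1$. If $1<t\le\infty$, both are eventually greater than $1$. Put $\kappa=\delta$ in the first case and $\kappa=-\delta$ in the second. In either case (4) yields
$$|g'|\le|g|^{1-\kappa}\quad\text{near }0.$$
So a holomorphic branch $h=g^\kappa$ near $0$ satisfies $|h'|\le\delta=|h'(0)|$. By the maximum principle, $h'$ is a non-zero constant. Hence, for some $\zeta_0\in\mathbb C$,
$$\frac{g'(\zeta)}{g(\zeta)}=\frac{1/\kappa}{\zeta-\zeta_0}.$$
This holds near $0$, and therefore throughout $\mathbb C$ by the identity theorem. But the residues of $g'/g$ are integers, while $1/\kappa$ is irrational. Hence $t=1$.

### Step 4. Letting $\delta\to0$

The equation $g_n(\zeta)=1/t_n$ means $f(z_n+\mu_n\zeta)=w_n$. So (2) and (3) give
$$|g_n'|\le\frac{c\,(1+1/n)}{\sigma(t_n)}\quad\text{on } g_n^{-1}(1/t_n).$$
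Since $t_n\to1$ and $v_n\to\infty$, it follows from (4) and (H) that $g$ satisfies
$$|g(0)|=|g'(0)|=1,\qquad |g'|\le\max\{|g|^{1-\delta},|g|^{1+\delta}\},\qquad |g'|\le c\ \text{ on } g^{-1}(1). \tag{5}$$

We have thus found an entire function satisfying (5) for every irrational $\delta\in(0,1)$. All these functions satisfy $|g'|\le1+|g|^2$. By (M) and (H), along some sequence $\delta\to0$ they converge to an entire function $G$ with
$$|G(0)|=|G'(0)|=1,\qquad |G'|\le|G|,\qquad |G'|\le c\ \text{ on } G^{-1}(1).$$
The meromorphic function $G'/G$ is bounded, so by Liouville's theorem it is a constant $a$, and $|a|=1$. Thus $G(\zeta)=G(0)e^{a\zeta}$. This function takes the value $1$, and at any such point $|G'|=1>c$. This contradiction proves Theorem 1. ∎

## 4. Remarks and credit

**Origin of the ideas.** Rescaling at a maximum of a derivative multiplied by the distance to the boundary is the method of Lohwater and Pommerenke [4] and Zalcman [6]. Pang [5] extended it by also rescaling the values of the function. The second limit, $\delta\to0$, is in the spirit of A. Ros's proof of the theorems of Picard and Montel, which uses roots of increasing order; see [7, p. 218] and [2, §1.7]. Arguing by contradiction and passing to a limit function with totally ramified values is also the starting point of [3].

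The new ingredient is the weight $\sigma(T_n)$, whose exponent crosses $1$ exactly at the level $|f|=|w_n|$. With this weight the only limit functions to be examined are polynomials, powers and exponentials. The cosine, which is the difficult case in [3], never appears.

**Picard's theorem.** Theorem A contains Picard's little theorem. Indeed, if an entire function $f$ omits $0$ and $1$, then $f=e^h$, where $h$ omits the unbounded set $2\pi i\mathbb Z$. By Theorem A, $h(z)=az+b$, and $a=0$ because $h$ is not surjective. So any proof of Theorem A must prove or quote a result at least as strong as Picard's. The proof above does not use Picard's theorem, and so reproves it.
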